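# Spectral Clustering in Almost-Linear Time, in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral clustering of $N$ points in $\mathbb R^D$ builds a similarity graph, computes $k$ eigenvectors of its Laplacian, and runs $k$-means. Compressive methods accelerate the last two steps once the graph is known. For Gaussian similarities in high dimension, the known constructions of the graph itself cost $N^{1+\Omega(1)}$. We remove this polynomial overhead for the doubly stochastic anchor normalisation of the Gaussian kernel. For every point set and every bandwidth, we compute a sparse graph whose Laplacian approximates the exact one in operator norm, in time $DN^{1+o(1)}$. We then carry out all three steps in this time, for every $k$. Given an eigengap, the output has $k$-means cost $O(\mathrm{OPT}+\varepsilon k)$ on the exact spectral embedding. We also bound the anchor Laplacian on both sides by degree-normalised Gaussian Laplacians, with constants independent of $N$ and $D$. As a consequence, clusters of arbitrary shape are recovered in almost-linear time whenever they are well connected in the ordinary Gaussian graph and remain distinguishable under Gaussian noise of the same scale.

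## 1. Introduction

Spectral clustering (SC) groups points $x_1,\dots,x_N\in\mathbb R^D$ in three steps (Shi & Malik, 2000; Ng et al., 2002). It weights each pair by a similarity, most often a normalised Gaussian kernel. It embeds the points using the first $k$ eigenvectors of the resulting Laplacian. It then applies $k$-means to this embedding.

Tremblay, Puy, Gribonval and Vandergheynst (2016) identify each step as a bottleneck. Their compressive spectral clustering treats the last two, by filtering random signals and sampling nodes, and takes the Laplacian as its input. When the data are points, the first step dominates: a direct evaluation of the similarities costs $N^2D$. This paper asks whether the whole procedure can run in roughly the time needed to read the data, with a guarantee and with no restriction on the dimension.

### 1.1. Related work

**When the graph is given.** The method of Tremblay et al. costs at least $Nk$, and its analysis assumes that the sampled nodes are clustered correctly. Peng et al. (2017) give a nearly-linear algorithm under a gap condition polynomial in $k$. Makarychev et al. (2019) show that $O(\log k)$ dimensions preserve $k$-means costs, and Macgregor (2023) uses this to analyse clustering from $O(\log k)$ filtered signals.

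**When the points are given.** The fast Gauss transform (Greengard & Strain, 1991) is exponential in $D$. Alman et al. (2020) sparsify kernel graphs in almost-linear time when the kernel varies slowly, and prove conditional hardness for multiplicative sparsification of rapidly decaying kernels such as the Gaussian.

For the Gaussian, the leading approach uses kernel density estimation (Charikar & Siminelakis, 2017; Bakshi et al., 2023; Macgregor & Sun, 2023; Shah et al., 2025). Densities can be as small as $1/N$, and the estimator of Charikar et al. (2020) then spends $N^{0.173+o(1)}$ per point. Graphs of $c$-approximate nearest neighbours, built by hashing, cost $N^{1+\Theta(1/c^2)}$ (Andoni et al., 2017). To our knowledge, every earlier construction that approximates a Gaussian similarity graph for arbitrary data has an exponent bounded away from one.

**The anchor normalisation.** One can link two points through auxiliary locations, called anchors, and divide by the total affinity of each anchor. This gives the anchor graphs of Liu et al. (2010), the landmark method of Chen & Cai (2011), and the bi-stochastic kernels of Coifman & Hirn (2013). We let the anchors range over all of $\mathbb R^D$, so the graph depends only on the data and the bandwidth. Its random walk adds Gaussian noise to a point and then resamples a point from the posterior. This walk also underlies the proximal sampler (Lee et al., 2021) and spectral contrastive learning with Gaussian augmentations (HaoChen et al., 2021).

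### 1.2. Contribution: all three steps in almost-linear time

Our main ingredient is a sampler for the anchor graph (Theorem 3.1). It assumes nothing about the data. It combines the product codes of Becker et al. (2016) with Poisson sampling in the spirit of channel simulation (Li & El Gamal, 2018). The new observation is that a random cyclic ordering of Poisson samples performs the normalisation, so no density has to be estimated.

The second ingredient replaces $k$-means and interpolation by $O(\log^4N)$ filterings, whatever the number and the sizes of the clusters (Theorem 3.4). Together they give an end-to-end guarantee (Theorem 4.1).

Finally, we compare the anchor graph with the ordinary Gaussian graph (Theorem 5.1). This yields a recovery theorem whose hypotheses do not mention anchors (Theorem 5.2).

In outline, almost-linear spectral clustering (ALSC) proceeds as follows:

- cover the data by sets of moderate diameter;
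- in each set, send points to random anchors and link points that meet;
- find a low-pass filter on the resulting graph that retains about $k$ eigenvalues;
- read the clusters off filtered signals supported on sampled nodes.

## 2. Background

Logarithms are natural, $N$ exceeds an absolute constant, and $O(\cdot)$ hides only absolute constants. Real arithmetic, elementary functions, rounding, and uniform or Gaussian draws have unit cost. The letter $G$ denotes a standard Gaussian vector.

### 2.1. Graphs and filters

The Laplacian $\mathcal L(W)$ of a symmetric weight matrix $W$ is defined by
$$f^\top\mathcal L(W)f=\tfrac12\sum_{i,j}W_{ij}(f_i-f_j)^2 .$$
It is monotone in each weight. For $W\ge0$ entrywise, its norm is at most twice the largest row sum.

For a cut-off $a\ge 0$ and $\gamma\in(0,1]$, we use the polynomial low-pass filter
$$\varphi_a(\lambda)=\Pr\big[\mathrm{Bin}(p,\lambda/2)\le p(a+\gamma/8)/2\big],\qquad p=\lceil384\gamma^{-2}\log N\rceil. \tag{1}$$
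It maps $[0,2]$ into $[0,1]$. By Hoeffding's inequality, it is at least $1-N^{-3}$ for $\lambda\le a$, and at most $N^{-3}$ for $\lambda\ge a+\gamma/4$. Filtering a signal takes $p$ products with the Laplacian.

### 2.2. The anchor graph

**Definition 2.1.** Let $p_i$ be the density of $\mathcal N(x_i,\sigma^2I)$. The anchor graph with bandwidth $\sigma$ and its Laplacian are
$$P_{ij}=\int_{\mathbb R^D}\frac{p_i(w)\,p_j(w)}{\sum_{l}p_l(w)}\,dw,\qquad L=L_\sigma=I-P .$$

The matrix $P$ is symmetric, positive semidefinite and doubly stochastic. Thus $L=\mathcal L(P)$ is also its normalised Laplacian, and $0\preceq L\preceq I$. Without the denominator, the integral would be a multiple of the Gaussian kernel $\exp(-\|x_i-x_j\|^2/4\sigma^2)$.

We need two elementary facts. First,
$$f^\top Lf=\min_{g:\mathbb R^D\to\mathbb R}\ \sum_i\mathbb E\big(f_i-g(x_i+\sigma G)\big)^2, \tag{2}$$
since the pointwise minimiser is $g=\sum_if_ip_i/\sum_ip_i$. Second, for $i\ne j$,
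$$P_{ij}\le\tfrac12\int\sqrt{p_ip_j}=\tfrac12\exp\big(-\|x_i-x_j\|^2/8\sigma^2\big). \tag{3}$$

### 2.3. Spectral clustering

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $L$, and let $1\le k<N$.

> **Algorithm 1: Spectral clustering**
> 1. Form $L$.
> 2. Compute the matrix $U_k$ of its first $k$ orthonormal eigenvectors.
> 3. Run $k$-means on the rows of $U_k$.

We do not rescale the rows to unit length. For a partition $\mathcal C$ of $\{1,\dots,N\}$, let $\Pi_{\mathcal C}$ be the orthogonal projector onto the signals that are constant on each part. With $\Pi=U_kU_k^\top$, the objective of step 3 is
$$\mathrm{cost}(\mathcal C)=\|(I-\Pi_{\mathcal C})U_k\|_F^2=k-\mathrm{tr}(\Pi\,\Pi_{\mathcal C}).$$
Its minimum over partitions into $k$ nonempty parts is $\mathrm{OPT}$.

We compare such a partition $\mathcal C$ with an output $\mathcal C'$, whose $k$ parts may be empty, by
$$\mathrm{err}(\mathcal C,\mathcal C')=\min_{\text{permutations }\pi}\ \sum_{j=1}^k\min\Big\{1,\frac{|C_j\triangle C'_{\pi(j)}|}{|C_j|}\Big\}.$$
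Small and large clusters count equally in this error.

## 3. Principles of ALSC

ALSC rests on two ideas: 1) sample the edges of the anchor graph without evaluating any weight; 2) extract a partition from a low-pass filter without forming the embedding.

### 3.1. Sampling the similarity graph

**Theorem 3.1.** *Let $\varepsilon\in[1/N,1/2]$ and $\delta\in[1/N,1]$, and put*
$$h=\Big\lceil\Big(\frac{\log N}{\log(\varepsilon^{-1}\log N)}\Big)^{1/11}\Big\rceil .$$
*For any $N$ points in $\mathbb R^D$ and any $\sigma>0$, one can compute in expected time $DN^{1+O(1/h)}/\delta$ a weighted graph with at most $N^{1+O(1/h)}/\delta$ edges whose Laplacian $\tilde L$ satisfies*
$$(1-\varepsilon)L-\delta I\ \preceq\ \tilde L\ \preceq\ (1+\varepsilon)L+\delta I$$
*with probability at least $1-1/N$. The time is $DN^{1+o(1)}$ whenever $1/\varepsilon$ and $1/\delta$ are $N^{o(1)}$.*

The proof is in Appendix A. We describe the construction here. Rescale so that $\sigma=1$, and set
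$$r=8\sqrt{\log N},\qquad R=640h^2r .$$
By (3), pairs at distance more than $r$ are negligible. We may therefore work in sets of diameter $R$, using the following cover. It combines hashing-based spanners (Datar et al., 2004; Har-Peled et al., 2013) with exponential shifts (Miller et al., 2013).

**Lemma 3.2.** *In time $DN^{1+O(1/h)}$ one can compute index sets $S$ with cores $S^\circ\subseteq S$. The cores partition $\{1,\dots,N\}$, and each index lies in at most $Q=\lceil3N^{4/h}\log N\rceil$ sets. With probability $1-O(N^{-2})$, every $S$ has diameter at most $R$ and contains all points within distance $r$ of its core.*

Let $P^S$ be the anchor graph of the points of $S$ alone. Algorithm 2 samples it, with the parameters
$$T=h^5,\qquad \tau=\sqrt{2\log(16T/\varepsilon)},\qquad \mu=(200\log N)^T\,e^{\tau R\sqrt T}\,\log(8/\varepsilon),$$
$$J=\Big\lceil\frac{R^2/2+5R\sqrt{\log N}}{T}+\frac{\tau R}{\sqrt T}\Big\rceil .$$

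> **Algorithm 2: Sampling the anchor graph of $S$**
>
> Translate one point of $S$ to the origin. Define the score $s_i(g)=\langle g,x_i\rangle-\|x_i\|^2/2T$. For each $m=0,\dots,J$, perform the following run.
> 1. Put $M=\lceil60e^m\log N\rceil$. Draw independent codewords $g_{t,b}\sim\mathcal N(0,I/T)$ for $t\le T$ and $b\le M$. An *address* $a\in\{1,\dots,M\}^T$ stands for the anchor $\sum_tg_{t,a_t}$.
> 2. Give each $i\in S$ a Poisson number of *tokens*, with mean $\mu\prod_t\big(M^{-1}\sum_be^{s_i(g_{t,b})}\big)$. Each token draws the entries $a_t$ of its address independently, with probabilities proportional to $e^{s_i(g_{t,a_t})}$.
> 3. At every address holding at least two tokens, put the tokens in a uniformly random cyclic order. Each token and its successor give an ordered pair $(i,j)$ of owners.
> 4. The *level* of this pair is $\lceil\max_t\max\{0,s_i(g_{t,a_t}),s_j(g_{t,a_t})\}\rceil$. If the level equals $m$, add $1/\mu$ to $A_{ij}$.
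> 5. Call a token *low* if its $T$ scores are all at most $m$. If some point owns more than $2^{T+1}\mu$ low tokens, cancel this run.
>
> Output the matrix $A$ accumulated over the runs.

There may be far more than $N$ anchors, but only the occupied ones are stored. The successor of a token is a sample from the posterior at its anchor, which supplies the denominator in Definition 2.1. Each pair is counted in the run whose number of anchors matches its scores. In that run the anchors are few enough to hold several tokens each, and numerous enough that no point receives a large degree.

**Lemma 3.3.** *Algorithm 2 takes expected time $D|S|N^{O(1/h)}$. Its output has at most $|S|N^{O(1/h)}$ nonzero entries, and row and column sums at most $2^{T+1}(J+1)$. If $S$ has diameter at most $R$, then for all $i,j\in S$,*
$$(1-\varepsilon/4)P^S_{ij}-N^{-7}\ \le\ \mathbb EA_{ij}\ \le\ P^S_{ij}.$$

To obtain Theorem 3.1, we keep the core rows of each matrix $A$, symmetrise, and average independent repetitions.

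### 3.2. From filtered signals to clusters

Let $F$ be an $N\times N$ matrix with rows $f_i$, accessible through products with signals. If $F=\Pi_{\mathcal C}$, row $i$ is supported on the cluster of $i$. When a random sample meets that cluster in one node, the restricted row has a single nonzero entry. Bit tests, a standard device in sparse recovery (Cormode & Muthukrishnan, 2005), locate this entry for all rows at once.

Below, "estimate" means within a factor $1\pm0.1$. By the Johnson–Lindenstrauss lemma, multiplying $F$ by $O(\log N)$ Gaussian signals estimates all row norms and distances, except with probability $N^{-3}$. Signals supported on a set of nodes do the same for the rows restricted to that set.

> **Algorithm 3: Rounding a filter**
> 1. Filter signals that provide estimates $\nu_i$ of $\|f_i\|$ and, on demand, $\nu_{ij}$ of $\|f_i-f_j\|$.
> 2. For each $t=0,\dots,\lceil\log_2N\rceil$, repeat $\lceil40\log N\rceil$ times:
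>    - Sample a set $\Omega$ of nodes independently at rate $2^{-t}$.
>    - For each binary digit of the node indices, split $\Omega$ by that digit and estimate the norm of every row on both halves.
>    - For each row $i$, the halves with the larger estimates spell an index $j$. Add the link $\{i,j\}$ if $j$ is a node and $\nu_{ij}\le0.03\min(\nu_i,\nu_j)$.
> 3. Order the nodes at random. Label each node by the earliest node within two links of it. Nodes with the same label form a *group*.
> 4. Call a group *heavy* if the sum of its $\nu_i^2$ is at least $1/2$. Keep any $k$ heavy groups, or all of them if there are fewer. Add every remaining node to the largest kept group. If no group is heavy, return a single part.

**Theorem 3.4.** *Algorithm 3 uses $O(\log^4N)$ products with $F$ and $N(\log N)^{O(1)}$ other operations. For any fixed partition $\mathcal C$ into $k$ nonempty parts, its output satisfies*
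$$\mathrm{err}(\mathcal C,\mathcal C')=O\big(\|F-\Pi_{\mathcal C}\|_F^2\big)$$
*with probability at least $0.95$.*

The proof is in Appendix B.

## 4. ALSC from end to end

### 4.1. The ALSC algorithm

It remains to choose the cut-off. Like Tremblay et al., we count eigenvalues with random signals (Di Napoli et al., 2016). A count with small relative error is enough for our purpose.

> **Algorithm 4: Almost-linear spectral clustering**
>
> **Input:** the points, $\sigma$, $k$, a gap parameter $\gamma\in(0,1]$ and an accuracy $\varepsilon\in(0,1/2]$.
> 1. Compute $\tilde L$ by Theorem 3.1, with both of its parameters set to $\varepsilon\gamma/8$.
> 2. For each multiple $a\in[0,2]$ of $\gamma/4$, estimate $\mathrm{tr}\,\varphi_a(\tilde L)$ within a factor $1\pm\varepsilon/4$, using $O(\varepsilon^{-2}\log N)$ Gaussian signals.
> 3. Select the $a$ whose estimate is closest to $k$.
> 4. Apply Algorithm 3 to $F=\varphi_a(\tilde L)$.

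**Theorem 4.1.** *Suppose that $\lambda_{k+1}-\lambda_k\ge\gamma$ and $\varepsilon\gamma\ge N^{-1/2}$. Let $\mathcal C$ be any fixed partition into $k$ nonempty parts. With probability at least $0.9$, the output $\mathcal C'$ of Algorithm 4 satisfies*
$$\mathrm{err}(\mathcal C,\mathcal C')+\mathrm{cost}(\mathcal C')=O\big(\mathrm{cost}(\mathcal C)+\varepsilon k\big).$$
*In particular, $\mathrm{cost}(\mathcal C')=O(\mathrm{OPT}+\varepsilon k)$ with this probability. If $1/(\varepsilon\gamma)=N^{o(1)}$, the expected running time is $DN^{1+o(1)}$, uniformly in $k$.*

The proof is in Appendix C. The costs refer to the exact eigenvectors of the exact dense graph, neither of which is computed.

### 4.2. Complexity considerations

Steps 2–4 filter $O(\gamma^{-1}\varepsilon^{-2}\log N+\log^4N)$ signals, each with $O(\gamma^{-2}\log N)$ products by $\tilde L$. Let $h$ be the parameter used in step 1. Every fixed power of $(\log N)/(\varepsilon\gamma)$ is $N^{O(1/h)}$, so the total expected time is $DN^{1+O(1/h)}$.

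When $1/(\varepsilon\gamma)$ is at most a fixed power of $\log N$, this equals
$$DN\exp\Big(O\big((\log N)^{10/11}(\log\log N)^{1/11}\big)\Big),$$
with a constant depending on that power. Reading the input already costs $DN$, so the exponent of $N$ is optimal. The bound is asymptotic and its constants are large. We report no experiments.

## 5. The ordinary Gaussian graph

### 5.1. A dimension-free comparison

Write $K^\sigma_{ij}=\exp(-\|x_i-x_j\|^2/2\sigma^2)$ and $d_i=\sum_jK^\sigma_{ij}$, with the diagonal included. Two classical normalisations of this kernel are the *Metropolis* weights $K^\sigma_{ij}/\max(d_i,d_j)$ and the *Sinkhorn* weights $v_iv_jK^\sigma_{ij}$, where $v>0$ makes every row sum equal to one (Zass & Shashua, 2005).

**Theorem 5.1.** *For every point set and every $\sigma$, if $W$ is the Metropolis or the Sinkhorn normalisation of $K^\sigma$, then*
$$\mathcal L(W)\ \preceq\ L_\sigma\ \preceq\ L_{2\sigma}\ \preceq\ \mathcal L\Big(\big(K^{5\sigma}_{ij}/\sqrt{d_id_j}\big)_{ij}\Big).$$
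*The first inequality also holds when $W$ is block diagonal, each block being such a normalisation of the kernel restricted to that block.*

The proof is in Appendix D. If all degrees are equal, the left-hand side is the usual normalised Laplacian of $K^\sigma$. Theorem 3.1 thus gives, in almost-linear time and up to its errors $\varepsilon$ and $\delta$, a sparse graph lying between two Gaussian graphs whose bandwidths differ by a factor of five.

### 5.2. Recovery of clusters

Consider clusters $C_1,\dots,C_k$ with the following two properties.

- **Connectivity $\gamma$.** On each cluster with at least two points, the Metropolis or Sinkhorn normalisation of $K^\sigma$ has a Laplacian with second eigenvalue at least $\gamma$.
- **Confusion $\eta$.** Some classifier $c:\mathbb R^D\to\{0,1,\dots,k\}$ satisfies, for every $j\ge1$,
$$\mathbb E\,\big|C_j\,\triangle\,\{i:c(x_i+\sigma G)=j\}\big|\le\eta|C_j| .$$

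The classifier is arbitrary and is not known to the algorithm. The value $0$ lets it abstain.

**Theorem 5.2.** *Suppose that $\mathcal C$ has connectivity $\gamma$ and confusion $\eta\le\gamma/4$, and that $1/(\varepsilon\gamma)=N^{o(1)}$. Run Algorithm 4 with gap parameter $\gamma/2$. In expected time $DN^{1+o(1)}$ and with probability at least $0.9$, it returns $\mathcal C'$ with*
$$\tfrac1k\,\mathrm{err}(\mathcal C,\mathcal C')=O(\eta/\gamma+\varepsilon).$$

The proof is in Appendix E. Nothing is assumed about the dimension, or about the number, sizes or shapes of the clusters.

As an example, take clusters of equal size, any two of which lie on opposite sides of a hyperplane, at distance at least $\sigma\sqrt{2\log(2k/\eta)}$ from it. Noise carries a point across one of its hyperplanes with probability at most $\eta/2k$. The classifier that outputs $j$ only on the $C_j$ side of all its hyperplanes therefore has confusion at most $\eta$. This margin does not grow with $N$, whereas neighbours inside a well-connected cluster may be $\Theta(\sigma\sqrt{\log N})$ apart. The theorem thus applies even when distances within and between clusters have ratio $1+o(1)$.

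### 5.3. The normalisation matters

Ng et al. (2002) delete the diagonal of $K^\sigma$ before normalising by the degrees. For that choice, there is conditionally no analogue of Theorem 3.1 valid at all bandwidths.

**Proposition 5.3.** *Assume the randomised Strong Exponential Time Hypothesis. For every $c>0$ there is a dimension $D$ polylogarithmic in $N$ with the following property. No $O(N^{2-c})$-time algorithm, given the points and $\sigma$, lists with probability $2/3$ the nonzero entries of a matrix within $1/2$, in operator norm, of the zero-diagonal normalised Gaussian Laplacian.*

This follows from the closest-pair lower bound of Karthik & Manurangsi (2019), as shown in Appendix F.

## 6. Conclusion

With the anchor normalisation, a Gaussian similarity graph can be spectrally approximated in almost-linear time for arbitrary data in arbitrary dimension. Given an eigengap, the other two steps of spectral clustering fit in the same budget for every $k$.

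The operator-norm guarantee is specific to this normalisation. For the Metropolis and Sinkhorn normalisations we prove the comparison of Theorem 5.1 and the recovery guarantee of Theorem 5.2. We do not know whether their Laplacians can themselves be approximated in operator norm in almost-linear time. It is also open whether the factor $N^{o(1)}$ can be made polylogarithmic.

## A. Proof of Theorem 3.1

Throughout, $\sigma=1$. The definition of $h$ gives $\log(\varepsilon^{-1}\log N)=O(h^{-11}\log N)$ and $T=o(\log N)$. Hence $\tau^2=O(h^{-11}\log N)$. Since $R=O(h^2\sqrt{\log N})$ and $T=h^5$, each of
$$R^2/T,\qquad R\sqrt{\log N}/T,\qquad \tau R\sqrt T,\qquad T\log\log N$$
is $O(h^{-1}\log N)$. Consequently,
$$\varepsilon^{-1},\ \log N,\ 2^T,\ e^J,\ \mu,\ Q\quad\text{are all }N^{O(1/h)}. \tag{4}$$
Also $2^T+1\le N$ and $J+1\le N$ for large $N$.

### A.1. Proof of Lemma 3.2

**A sparse graph.** Put $s=2hr$ and $b=\lceil3\log N\rceil$. Hash each point $x$ to
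$$\big(\lfloor(\langle G_t,x\rangle+u_t)/s\rfloor\big)_{t\le b},$$
where the $G_t$ are standard Gaussian vectors and the $u_t$ are uniform on $[0,s]$, all independent. Join every point to one representative of its bucket. Repeat this $\lceil4e^{b/h}\log N\rceil$ times, and call the union graph $\Gamma$.

One coordinate of the hash separates two points at distance at most $r$ with probability at most $r/s=1/2h$. Such points share a bucket with probability at least $e^{-b/h}$. Except with probability $N^{-2}$, all such pairs are therefore within two hops in $\Gamma$.

Two points at distance at least $20s$ agree in one coordinate with probability at most $\sqrt{2/\pi}/20<e^{-3}$. The probability that any such pair ever collides is at most $5N^2e^{-2b}\log N=O(N^{-2})$. So we may assume that all edges of $\Gamma$ have length at most $40hr$.

**Partitions of the graph.** Draw independent exponential variables $\xi_v$ of rate $\beta=h^{-1}\log N$. Assign each node $i$ to the $v$ that maximises $\xi_v-\mathrm{dist}_\Gamma(v,i)$. One shortest-path computation finds this partition. Call $i$ *padded* if its two-hop neighbourhood lies in its own part. Two passes over the edges identify the padded nodes.

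A node is padded if its best value exceeds all its others by more than $4$. For every real $t$ we have $\Pr[\xi_v>t+4]\ge e^{-4\beta}\Pr[\xi_v>t]$. Conditioning on the other variables and summing over $v$ shows that each node is padded with probability at least $e^{-4\beta}=N^{-4/h}$.

Take the parts of $Q$ independent partitions as the sets $S$. Put each node in the core of one set where it is padded, or of any set containing it if there is none. With probability at least $1-N^{-2}$, every node is padded somewhere.

With probability at least $1-NQN^{-8}=1-O(N^{-2})$, all the variables $\xi_v$ are at most $8h$. A node $i$ assigned to $v$ has $\xi_v-\mathrm{dist}_\Gamma(v,i)\ge\xi_i\ge0$, so it is within $8h$ hops of $v$. Each part then has diameter at most $16h\cdot40hr=R$. The running time follows from (4). ∎

### A.2. Proof of Lemma 3.3

After the translation, $\|x_i\|\le R$ for all $i\in S$. Define
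$$\ell_i(w)=e^{\langle w,x_i\rangle-\|x_i\|^2/2},\qquad \Lambda(w)=\sum_{i\in S}\ell_i(w).$$
One point is the origin, so $\Lambda\ge1$. Let $g_1,\dots,g_T$ be independent $\mathcal N(0,I/T)$ vectors with sum $w$. Then $w$ is standard Gaussian, and $\ell_i$ is the ratio of $p_i$ to its density. Hence
$$\ell_i(w)=\prod_te^{s_i(g_t)},\qquad P^S_{ij}=\mathbb E\big[\ell_i\ell_j/\Lambda\big].$$

**Expectation before cancellations.** Let $\hat A$ be the output with step 5 omitted. Fix a run and its codewords. By Poisson splitting, the number of tokens of $i$ at an address with anchor $w$ is Poisson with mean $\mu\ell_i(w)/M^T$. These numbers are independent over points and addresses.

The total number $n$ of tokens at this address is Poisson with mean $\rho=\mu\Lambda(w)/M^T$. Given $n$, their owners in random order are independent with law $\ell_i/\Lambda$. The expected number of pairs $(i,j)$ at the address is thus
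$$\mathbb E\big[n\mathbf 1_{n\ge2}\big]\,\frac{\ell_i\ell_j}{\Lambda^2}=\rho(1-e^{-\rho})\frac{\ell_i\ell_j}{\Lambda^2}=\frac{\mu}{M^T}(1-e^{-\rho})\frac{\ell_i\ell_j}{\Lambda}.$$
The codewords of each of the $M^T$ addresses have the law of $(g_1,\dots,g_T)$. Let $m_*$ be the level of $(i,j)$ for $(g_1,\dots,g_T)$, and let $\rho_*$ be the value of $\rho$ for $M=\lceil60e^{m_*}\log N\rceil$. Summing over addresses and runs gives
$$\mathbb E\hat A_{ij}=\mathbb E\Big[(1-e^{-\rho_*})\,\mathbf 1_{m_*\le J}\,\frac{\ell_i\ell_j}{\Lambda}\Big]\le P^S_{ij}. \tag{5}$$

**Lower bound.** The vectors $z_t=g_t-w/T$ are jointly independent of $w$, and
$$s_i(g_t)=T^{-1}\log\ell_i(w)+\langle z_t,x_i\rangle .$$
Each $\langle z_t,x_i\rangle$ is a centred Gaussian of variance at most $R^2/T$. Let $\mathcal E_1$ be the event that $\langle z_t,x_i\rangle$ and $\langle z_t,x_j\rangle$ are at most $\tau R/\sqrt T$ for all $t$. It is independent of $w$, and it has probability at least $1-2Te^{-\tau^2/2}=1-\varepsilon/8$.

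Since $\Lambda\ge\max(1,\ell_i,\ell_j)$, on $\mathcal E_1$ we have
$$m_*\le1+T^{-1}\log\Lambda+\tau R/\sqrt T .$$
It follows that $M^T\le(61e\log N)^Te^{\tau R\sqrt T}\Lambda$. By the choice of $\mu$, this gives $\rho_*\ge\log(8/\varepsilon)$.

Let $\mathcal E_2$ be the event that $\log\ell_i(w)$ and $\log\ell_j(w)$ are at most $\theta=R^2/2+5R\sqrt{\log N}$. On $\mathcal E_1\cap\mathcal E_2$ we have $m_*\le J$. A change of measure gives
$$\mathbb E\big[\ell_i\mathbf 1_{\log\ell_i>\theta}\big]=\Pr\big[\|x_i\|^2/2+\langle G,x_i\rangle>\theta\big]\le N^{-12},$$
and likewise for $j$. As $\ell_i\ell_j/\Lambda\le\min(\ell_i,\ell_j)$, equation (5) yields
$$\mathbb E\hat A_{ij}\ge(1-\varepsilon/8)^2\,\mathbb E\Big[\mathbf 1_{\mathcal E_2}\frac{\ell_i\ell_j}{\Lambda}\Big]\ge(1-\varepsilon/4)P^S_{ij}-2N^{-12}. \tag{6}$$

**Cancellations.** In run $m$, let $n_i$ be the number of low tokens of $i$. Given the codewords, it is Poisson with mean $\mu\prod_tZ_t$, where
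$$Z_t=\frac1M\sum_be^{s_i(g_{t,b})}\,\mathbf 1_{s_i(g_{t,b})\le m}.$$
The summands are independent, lie in $[0,e^m]$, and have mean at most one. Chernoff's bound gives $\Pr[Z_t>2]\le\exp(-M/3e^m)\le N^{-20}$.

A Poisson variable with mean at most $2^T\mu$ exceeds $2^{T+1}\mu$ with probability at most $e^{-2^T\mu/3}\le N^{-20}$. So the run is cancelled with probability at most $N(T+1)N^{-20}\le N^{-18}$.

Both tokens of a recorded pair are low, so the run contributes at most $n_i/\mu$ to $\hat A_{ij}$. Since $\mathbb EZ_t^2\le1+e^m/M\le2$, we have $\mathbb E(n_i/\mu)^2\le2^T+1\le N$. By Cauchy–Schwarz, cancellations reduce $\mathbb E\hat A_{ij}$ by at most $(J+1)N^{-8.5}\le N^{-7.5}$ in total. With (5) and (6), this proves the bounds on $\mathbb EA_{ij}$.

**Size and time.** Each token is first in at most one pair and second in at most one. Step 5 therefore bounds the row and column sums by $2^{T+1}(J+1)$. Nonzero entries are at least $1/\mu$, which bounds their number.

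Computing the scores of a run costs $O(D|S|TM)$. Each point has $\mu$ tokens in expectation, because $\mathbb Ee^{s_i(g)}=1$. A token is drawn in time $O(T\log M)$, and tokens are grouped by radix sort on their addresses. Now apply (4). ∎

### A.3. Assembly

Condition on a successful cover. Run Algorithm 2 on every $S$. Build an $N\times N$ matrix $A$ by taking row $i$ from the set whose core contains $i$, with zeros outside that set. Put $W=(A+A^\top)/2$. Its row sums are at most $B=Q\,2^{T+1}(J+1)$.

Let $i\in S^\circ$. For $j\in S$ we have $P^S_{ij}\ge P_{ij}$, and row $i$ sums to one in both matrices. By (3),
$$\sum_j|P^S_{ij}-P_{ij}|=2\sum_{j\notin S}P_{ij}\le Ne^{-r^2/8}=N^{-7}.$$
Lemma 3.3 now gives $(1-\varepsilon/4)P_{ij}-2N^{-7}\le\mathbb EW_{ij}\le P_{ij}+N^{-7}$. Hence $\bar L=\mathbb E\mathcal L(W)$ satisfies
$$(1-\varepsilon/4)L-2N^{-6}I\preceq\bar L\preceq L+N^{-6}I. \tag{7}$$

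We use the matrix Chernoff bound (Tropp, 2012) in the following form. Take $q$ independent positive semidefinite $N\times N$ matrices of mean $I$ and norm at most $\kappa$, and let $0<\alpha<1$. Their average has its spectrum in $[1-\alpha,1+\alpha]$, except with probability $2Ne^{-\alpha^2q/3\kappa}$.

Apply this to copies of $(\bar L+\delta I)^{-1/2}(\mathcal L(W)+\delta I)(\bar L+\delta I)^{-1/2}$, with $\kappa=3B/\delta$ and $\alpha=\varepsilon/2$. Let $\tilde L$ be the Laplacian of the average of $q=O(B\varepsilon^{-2}\delta^{-1}\log N)$ copies of $W$. With probability at least $1-N^{-2}$,
$$(1-\varepsilon/2)(\bar L+\delta I)\preceq\tilde L+\delta I\preceq(1+\varepsilon/2)(\bar L+\delta I).$$
Together with (7), this proves the approximation. By (4), $q=N^{O(1/h)}/\delta$ and $\sum_S|S|\le QN$, which gives the time and the number of edges. ∎

## B. Proof of Theorem 3.4

There are $O(\log^2N)$ samples $\Omega$, and each uses $O(\log^2N)$ signals. The labels are found by two passes over the $O(N\log^2N)$ links. This gives the complexity. With probability $1-O(1/N)$ all estimates are accurate, and we assume this below.

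Put $\Delta=\|F-\Pi_{\mathcal C}\|_F^2$. For a cluster $C$ of size $n$, the corresponding rows of $\Pi_{\mathcal C}$ equal $y_C=\mathbf 1_C/n$, which has norm $1/\sqrt n$. Define
$$C^\circ=\{i\in C:\|f_i-y_C\|\le0.01/\sqrt n\},\qquad B_C=\{i:\|f_i-y_C\|\le0.1/\sqrt n\},$$
and $b_C=|(C\cup B_C)\setminus C^\circ|/n$.

The vectors $y_C$ are orthogonal, so the sets $B_C$ are disjoint. A node of $C\setminus C^\circ$ contributes at least $10^{-4}/n$ to $\Delta$. A node of $B_C\setminus C$ contributes at least $0.81/n$. Thus
$$\sum_Cb_C=O(\Delta). \tag{8}$$

**Two links from $C^\circ$ stay in $B_C$.** Every link $\{i,j\}$ satisfies $\|f_i-f_j\|\le0.037\|f_i\|$. After two links from $C^\circ$, the distance to $y_C$ is at most $(0.01+0.038+0.039)/\sqrt n<0.1/\sqrt n$.

**If $b_C\le0.1$, any two nodes of $C^\circ$ are within two links.** Fix $i,i'\in C^\circ$. Each of their rows has at most $4\cdot10^{-4}n$ entries in $C$ that are below $1/2n$. So at least $0.8n$ nodes $j\in C^\circ$ have $F_{ij},F_{i'j}\ge1/2n$.

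Consider the sampling rate in $(1/2n,1/n]$. With probability at least $0.4/e$, the set $\Omega\cap C$ consists of exactly one such $j$. Independently,
$$\sum_{l\in\Omega\setminus C}(F_{il}^2+F_{i'l}^2)\le\frac1{16n^2}$$
with probability at least $0.99$, by Markov's inequality, since the mean is at most $2\cdot10^{-4}/n^2$.

When both events occur, each of the two rows has norm at least $1/2n$ on the half containing $j$, and at most $1/4n$ on the other half. This holds for every digit, so both rows spell $j$. Both links pass the test, because $1.1\cdot0.02<0.03\cdot0.9\cdot0.99$.

Each repetition thus succeeds with probability above $0.1$. A union bound proves the claim for all pairs and clusters, except with probability $O(1/N)$. We now fix the links, so that only the random order remains.

**The groups.** Call $C$ *found* if $b_C\le0.1$ and the earliest node of $B_C$ lies in $C^\circ$. It is not found with probability at most $10b_C$. Let $u$ be the number of clusters not found, and put
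$$E=\Delta+u+\sum_Cb_C .$$
By (8), $\mathbb EE=O(\Delta)$.

If $C$ is found, the two claims give a group $H_C$ with $C^\circ\subseteq H_C\subseteq B_C$. In particular $|H_C\triangle C|\le b_C|C|$. This group is heavy, since $0.9\cdot0.99^2\cdot0.9^2>1/2$.

Every other heavy group has $\sum\|f_i\|^2>0.4$ and avoids $C^\circ$ for each found $C$. On the nodes outside these sets $C^\circ$, the squared row norms of $\Pi_{\mathcal C}$ sum to at most $u+\sum_Cb_C$. Those of $F$ therefore sum to at most $2E$. So there are at most $5E$ other heavy groups.

**The error.** Suppose first that $E\ge0.1$. Step 4 drops at most $5E$ of the groups $H_C$ and enlarges at most one. Hence
$$\mathrm{err}\le\sum_Cb_C+u+5E+1\le16E .$$

Suppose now that $E<0.1$. Every cluster is found, and the $H_C$ are the only heavy groups. At most $En_{\max}$ nodes remain, where $n_{\max}$ is the largest cluster size. The group $H_C$ that receives them satisfies $1.1|C|\ge|H_C|\ge0.9n_{\max}$. Hence $\mathrm{err}\le3E$.

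Markov's inequality applied to $E$ completes the proof. ∎

## C. Proof of Theorem 4.1

The running time was established in Section 4.2.

**The graph.** Since $L\preceq I$, step 1 gives $\|\tilde L-L\|\le\zeta=\varepsilon\gamma/4$, except with probability $1/N$. The eigenvalues $\tilde\lambda_i$ of $\tilde L$ then lie in $[0,2]$, and $\tilde\lambda_{k+1}-\tilde\lambda_k\ge\gamma/2$.

Let $\tilde\Pi$ project onto the first $k$ eigenvectors of $\tilde L$. The $\sin\Theta$ theorem (Davis & Kahan, 1970) gives $\|(I-\tilde\Pi)\Pi\|\le\zeta/(\gamma-\zeta)\le\varepsilon/3$. Therefore
$$\|\tilde\Pi-\Pi\|_F^2=2\|(I-\tilde\Pi)\Pi\|_F^2\le\varepsilon k .$$

**The cut-off.** With $O(\varepsilon^{-2}\log N)$ Gaussian signals, the trace of a positive semidefinite matrix is estimated within $1\pm\varepsilon/4$, except with probability $N^{-3}$ (Avron & Toledo, 2011).

Some cut-off satisfies $\tilde\lambda_k\le a$ and $a+\gamma/4\le\tilde\lambda_{k+1}$. Its trace is within $N^{-2}$ of $k$. The selected estimate is therefore within $\varepsilon k/3$ of $k$, which implies $|\mathrm{tr}F-k|\le\varepsilon k$.

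Because of the gap, every cut-off satisfies $\tilde\lambda_k\le a$ or $a+\gamma/4\le\tilde\lambda_{k+1}$. In the first case, all eigenvalues of $F-\tilde\Pi$ are at least $-N^{-3}$. In the second, all are at most $N^{-3}$. They also lie in $[-1,1]$. In both cases,
$$\|F-\tilde\Pi\|_F^2\le\mathrm{tr}|F-\tilde\Pi|\le|\mathrm{tr}F-k|+2N^{-2}\le2\varepsilon k .$$

**The partition.** Both $\Pi$ and $\Pi_{\mathcal C}$ have rank $k$, so $\|\Pi-\Pi_{\mathcal C}\|_F^2=2\,\mathrm{cost}(\mathcal C)$. Thus $\|F-\Pi_{\mathcal C}\|_F^2=O(\mathrm{cost}(\mathcal C)+\varepsilon k)$, and Theorem 3.4 bounds $\mathrm{err}(\mathcal C,\mathcal C')$.

For nonempty sets $C$ and $C'$,
$$\frac{|C\cap C'|^2}{|C||C'|}\ge\frac{|C\cap C'|-|C'\setminus C|}{|C|}=1-\frac{|C\triangle C'|}{|C|}.$$
Summing over matched parts gives $\mathrm{tr}(\Pi_{\mathcal C}\Pi_{\mathcal C'})\ge k-\mathrm{err}(\mathcal C,\mathcal C')$. Hence $\|\Pi_{\mathcal C}-\Pi_{\mathcal C'}\|_F^2\le2\,\mathrm{err}(\mathcal C,\mathcal C')$. Finally,
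$$\mathrm{cost}(\mathcal C')=\|(I-\Pi_{\mathcal C'})(\Pi-\Pi_{\mathcal C'})\|_F^2\le4\,\mathrm{cost}(\mathcal C)+4\,\mathrm{err}(\mathcal C,\mathcal C'). \qquad∎$$

## D. Proof of Theorem 5.1

Take $\sigma=1$ and write $K=K^1$.

**First inequality.** Let $W_{ij}=v_iv_jK_{ij}$ for some nonzero $v\ge0$. We claim that, for all $f$ and $g$,
$$f^\top\mathcal L(W)f\le\sum_i(W\mathbf 1)_i\ \mathbb E\big(f_i-g(x_i+G)\big)^2. \tag{9}$$

Draw a pair $(i,j)$ with probability proportional to $W_{ij}$, and put $Z=(x_i+x_j+G)/2$ with $G$ independent. The joint density of $(i,j,Z)$ is proportional to
$$v_iv_j\,e^{-\|x_i-x_j\|^2/2}\,e^{-2\|z-(x_i+x_j)/2\|^2}=v_ie^{-\|z-x_i\|^2}\cdot v_je^{-\|z-x_j\|^2}.$$
So $i$ and $j$ are independent and identically distributed given $Z$. The noisy point $x_i+G=2Z-x_j$ is a function of $(Z,j)$. Hence
$$\mathbb E\big(f_i-g(x_i+G)\big)^2\ge\mathbb E\,\mathrm{Var}(f_i\mid Z,j)=\mathbb E\,\mathrm{Var}(f_i\mid Z)=\tfrac12\mathbb E(f_i-f_j)^2 .$$
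Multiplying by $\sum_{i,j}W_{ij}$ proves (9).

Both sides of (9) are linear in $W$, so it extends to nonnegative combinations of such matrices. If the combination has row sums at most one, (2) gives $\mathcal L(W)\preceq L_1$.

The Sinkhorn weights have this form. So do the Metropolis weights, because their row sums are at most one and
$$\frac1{\max(d_i,d_j)}=\int_0^\infty\mathbf 1_{d_i\le t}\,\mathbf 1_{d_j\le t}\,\frac{dt}{t^2}.$$
Using vectors $v$ supported on single blocks gives the block-diagonal statement.

**Second inequality.** One can generate $x_i+2G$ from $x_i+G$ by adding independent noise. By Jensen's inequality, randomising $g$ cannot lower the minimum in (2). Hence $L_1\preceq L_2$.

**Third inequality.** Now let $p_i$ be the density of $\mathcal N(x_i,4I)$, and let $P$ be the corresponding anchor graph. Convexity of $t\mapsto t^{-1/2}$, with weights $K_{il}/d_i$, gives
$$\Big(\sum_lp_l\Big)^{-1/2}\le d_i^{-1/2}\sum_l\frac{K_{il}}{d_i}\Big(\frac{K_{il}}{p_l}\Big)^{1/2}.$$
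Multiplying by the same bound for $j$, we obtain
$$\sqrt{d_id_j}\,P_{ij}\le\max_{l,l'}\ \sqrt{K_{il}K_{jl'}}\int\frac{p_ip_j}{\sqrt{p_lp_{l'}}}. \tag{10}$$

For real exponents $\alpha_l$ with sum one, completing the square gives
$$\int\prod_lp_l^{\alpha_l}=\exp\Big(-\tfrac18\Big[\sum_l\alpha_l\|x_l\|^2-\Big\|\sum_l\alpha_lx_l\Big\|^2\Big]\Big).$$
Translate so that $x_i=y$ and $x_j=-y$. Write $x_l=y+(a+b)/2$ and $x_{l'}=-y+(a-b)/2$. For the exponents $(1,1,-\frac12,-\frac12)$, the bracket equals
$$\|y\|^2-\langle y,b\rangle-\tfrac12\|a\|^2-\tfrac14\|b\|^2 .$$
Moreover $\sqrt{K_{il}K_{jl'}}=\exp(-(\|a\|^2+\|b\|^2)/8)$. The logarithm of each term in the maximum in (10) is therefore
$$-\tfrac18\Big[\|y\|^2-\langle y,b\rangle+\tfrac12\|a\|^2+\tfrac34\|b\|^2\Big]\le-\frac{\|y\|^2}{12}=-\frac{\|x_i-x_j\|^2}{48}.$$
Since $48<50$, this gives $P_{ij}\le K^5_{ij}/\sqrt{d_id_j}$ for every pair. ∎

## E. Proof of Theorem 5.2

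The block-diagonal case of Theorem 5.1 gives $L\succeq\gamma(I-\Pi_{\mathcal C})$. Hence $\lambda_{k+1}\ge\gamma$.

Taking $g=\mathbf 1_{c=j}$ in (2) gives $\mathbf 1_{C_j}^\top L\mathbf 1_{C_j}\le\eta|C_j|$. For $f=\sum_ja_j\mathbf 1_{C_j}$, the inequality $(a_j-a_l)^2\le2a_j^2+2a_l^2$ then yields $f^\top Lf\le2\eta\|f\|^2$. So $\lambda_k\le2\eta\le\gamma/2$, and the eigengap is at least $\gamma/2$.

As in the structure theorem of Peng et al. (2017), $I-\Pi\preceq L/\gamma$ implies
$$\mathrm{cost}(\mathcal C)=\mathrm{tr}\big((I-\Pi)\Pi_{\mathcal C}\big)\le\gamma^{-1}\mathrm{tr}(L\Pi_{\mathcal C})\le k\eta/\gamma .$$
Theorem 4.1 concludes the proof. ∎

## F. Proof of Proposition 5.3

Karthik & Manurangsi (2019) prove the following under the hypothesis. For every $c>0$ there is a polylogarithmic dimension in which the closest pair among $N$ Boolean vectors cannot be found in time $O(N^{2-c})$. We may assume $c<1$.

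Append to each vector an independent coordinate $u_i$, uniform on $[0,1/2]$. Squared distances were integers and increase by at most $1/4$, so a closest new pair is a closest old pair.

Given two distinct pairs, let $i$ belong only to the first, $\{i,j\}$. Conditionally on the other coordinates, $(u_i-u_j)^2$ falls in a prescribed interval of length $2N^{-10}$ with probability $O(N^{-5})$. With probability $1-O(1/N)$, all squared distances thus differ by at least $N^{-10}$.

Take $\sigma=N^{-6}$. The weight of the closest pair then exceeds every other off-diagonal weight by a factor of at least $e^{N^2/2}$. Its entry in the normalised Laplacian is below $-0.9$, so it is nonzero in any matrix within distance $1/2$. Computing the distances of the listed pairs finds the closest pair. A few repetitions make the success probability exceed $2/3$, which contradicts the lower bound applied with $c/2$. ∎
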